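\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\s}{\mathbf{s}}

\title{Two-Stage Facility Location with Travel and Waiting Costs:\\ Settling Equilibrium Existence in Kohlberg's Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Kohlberg's model from 1983, $k$ facilities choose positions on a line. Each client then picks the facility that minimizes her travel distance plus $a$ times its load. This is the classical location game with strategic agents on both sides, but the existence of subgame perfect equilibria has been settled only for $k\le 6$.

We settle it for all $k\ge2$ and all $a>0$. For odd $k$ there is no equilibrium. For even $k$ there is one if and only if $a$ is at least an explicit threshold, which grows like $k^3/12$, and the equilibrium is then unique. This proves a conjecture of Peters, Schr\"oder and Vermeulen. We also show that a $\frac{17}{16}$-approximate equilibrium exists for all $k\ge4$ and all $a$. For general $k$, a factor of about $1.08$ had previously rested on a conjecture and on simulations. Finally, we treat arbitrary positive continuous client densities and smooth waiting costs with positive slope. In every such market, an even number of facilities has a unique equilibrium once waiting is costly enough, whereas for fixed costs only finitely many $k$ admit an equilibrium.
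\end{abstract}

\section{Introduction}
Where competing firms place their stores is one of the oldest questions of economic theory. In the model of \citet{hotelling} and \citet{downs}, clients are spread uniformly over a line and visit the nearest of $k$ facilities. This game is well understood: a pure equilibrium exists unless $k=3$ \citep{eaton}.

Real clients also avoid queues. Their choices then depend on each other, and a facility has to predict the outcome of a game among the clients before it picks a position. \citet{kohlberg} introduced this two-stage setting by letting clients minimize travel time plus waiting time. He claimed that no equilibrium exists with more than two facilities. \citet{peters} refuted the claim. They solved the game with linear waiting costs for up to six facilities, and found equilibria for $k=4$ and $k=6$ when waiting is costly enough. They proposed a candidate placement for every even $k$ and conjectured that it is the unique equilibrium for sufficiently high waiting costs. Their results also suggested that odd $k$ never admits an equilibrium.

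\citet{feldotto} turned to approximate equilibria. They proved a factor of $1.2808$ for $k=3$ and of $1.0866$ for $4\le k\le 10$. For larger $k$ they obtained a factor of about $1.08$, assuming a conjecture on the best deviation when $k$ is even and using simulations when $k$ is odd.

The obstacle in both works is that the loads solve a system of equations whose form changes with the placement. \citet{krogmann21} point to this obstacle and to both open questions. They study a two-stage game on graphs in which distance matters only through a shopping range and clients balance loads within that range. There, equilibria always exist. They name clients who weigh distance against load as a direction for further work. In this paper we answer the existence question for such clients on the line.

\subsection{Further Related Work}
The graph model of \citet{krogmann21} has been studied with clients who minimize their total waiting time \citep{krogmann23} and with clients who cannot split their weight \citep{krogmann24}. Equilibria may fail to exist in both variants. Neither variant has travel costs.

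Much more is known when clients ignore each other. For a non-uniform density, equilibria are rare: a strictly unimodal density admits none with more than two facilities \citep{eaton}. \citet{fournier} constructs approximate equilibria for general densities and many facilities, and \citet{bhaskar} study the computation of equilibria. Other work considers networks \citep{durr,fournierscarsini}, limited attraction ranges \citep{feldman}, and synergies between facilities \citep{anshelevich}.

\subsection{Model and Preliminaries}
A unit mass of \emph{clients} is distributed on $[0,1]$ with a continuous density $f>0$ and distribution function $F$. There are $k\ge2$ \emph{facilities}. First, the facilities simultaneously choose positions, which gives a \emph{profile} $\s=(s_1,\dots,s_k)\in[0,1]^k$. Positions may coincide. Then the clients choose facilities according to a measurable assignment. The \emph{load} $\ell_j$ of facility $j$ is the mass of its clients, and each facility maximizes its load.

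The \emph{waiting cost} at facility $j$ is $w_j=a\,g(\ell_j)$. Here $a>0$, and $g$ is continuously differentiable on $[0,1]$ with $g'>0$. A client at $z$ who visits $j$ pays $|z-s_j|+w_j$. In a \emph{client equilibrium}, every client visits a facility of minimum cost. We call $(f,g,a)$ a \emph{market}. The \emph{standard market} has $f\equiv1$ and $g(\ell)=\ell$. It is the setting of \citet{peters} and of \citet{feldotto}, who use the parameter $a/(a+1)$.

By Lemma~\ref{lem:borders}, all client equilibria for a profile give the same loads. We therefore call a profile a \emph{subgame perfect equilibrium} (SPE) if no facility can increase its load by moving, where the clients are in equilibrium before and after the move. It is an \emph{$\alpha$-SPE} if no facility can increase its load by a factor greater than $\alpha$. Uniqueness is always meant up to renaming the facilities.

A profile is \emph{sorted} if $s_1\le\dots\le s_k$. The index of a facility in a sorted profile is its \emph{rank}, and we set $s_0=0$. Reflecting the line turns a market into a market, so each of our statements has a mirror image, which we use freely.

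Our results for the standard market involve the numbers $G_j=G_j(a)$ given by
\begin{equation}\label{eq:G}
G_0=0,\qquad \frac1{G_j}=\frac2a+\frac1{1+G_{j-1}}\quad(j\ge1).
\end{equation}
By induction, $G_j$ is strictly increasing in $j$ and satisfies $G_j\le j$ and $G_j<a/2$. For $j\ge 1$ it is increasing in $a$ and tends to $j$ as $a\to\infty$.

\subsection{Our Contribution}
Our main result determines all SPE of the standard market (Theorem~\ref{thm:main}). An SPE exists if and only if $k=2m$ is even and
\begin{equation}\label{eq:T}
G_m(a)\,(a-2m+3)\ \ge\ (m-1)(a+1).
\end{equation}
It is then unique. This proves the conjecture of \citet{peters}, rules out every odd $k$, and gives the exact threshold for $a$, which is $k^3/12+O(k^2)$.

Although exact equilibria are scarce, a $\frac{17}{16}$-SPE exists for all $k\ge4$ and all $a$ (Theorem~\ref{thm:approx}). This gives the guarantee sought by \citet{feldotto} unconditionally and with a smaller factor. For $k>4$ we use a different placement, so we neither need nor prove their conjecture on the best deviation.

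We then show that the overall picture does not depend on uniform clients or linear costs. For every $f$, $g$ and even $k$, there is a unique SPE once $a$ is large enough (Theorem~\ref{thm:strong}). Thus congestion creates equilibria for densities that have none in Hotelling's game. On the other hand, every fixed market has an SPE for only finitely many $k$ (Theorem~\ref{thm:many}). In this sense Kohlberg's claim is true for all sufficiently large $k$.

Our main tool is an exact formula for the effect of a move. It summarizes all competitors on one side of the mover by a single number, computed like the conductance of an electrical ladder network. We can bound this number without knowing which form the equilibrium equations take.

\section{Anticipating the Clients}
The results of this section hold in every market. For a sorted profile and $1\le j<k$, let
\[
h_j(z)=|z-s_j|-|z-s_{j+1}|.
\]
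This function equals $-(s_{j+1}-s_j)$ to the left of $s_j$, has slope $2$ between $s_j$ and $s_{j+1}$, and equals $s_{j+1}-s_j$ to the right of $s_{j+1}$. For the standard market, the following description of client equilibria is due to \citet{peters}. We include a proof for general markets.

\begin{lemma}\label{lem:borders}
For a sorted profile there are unique \emph{borders} $0=b_0<b_1<\dots<b_k=1$ such that the loads $\ell_j=F(b_j)-F(b_{j-1})$ satisfy
\begin{equation}\label{eq:border}
w_{j+1}-w_j=h_j(b_j)\qquad(1\le j<k).
\end{equation}
Assigning the interval $[b_{j-1},b_j]$ to facility $j$ is a client equilibrium, and every client equilibrium has these loads. The borders depend continuously on the profile.
\end{lemma}

\begin{proof}
Extend $F$ and $g$ affinely to $\mathbb R$ with positive slopes. With $T_0=0$ and $T_k=1$, the function
\[
\sum_{j=1}^{k-1}\int_0^{T_j}h_j(F^{-1}(x))\,dx+a\sum_{j=1}^{k}\int_0^{T_j-T_{j-1}}g(x)\,dx
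\]
is strictly convex and coercive in $(T_1,\dots,T_{k-1})$. Its stationarity conditions are \eqref{eq:border} for $b_j=F^{-1}(T_j)$. Hence \eqref{eq:border} has exactly one real solution.

Suppose that $p,\dots,q$ is a maximal block of indices with $\ell_j\le0$, so that $b_q\le b_{p-1}$. If $p>1$, then $h_{p-1}(b_{p-1})<0$ and so $b_{p-1}<s_p$. If $p=1$, then $b_0\le s_1$. Likewise $b_q\ge s_q$, strictly if $q<k$. The loads sum to $1$, so $p>1$ or $q<k$. This gives $b_{p-1}<b_q$, a contradiction. Thus the borders are strictly increasing.

Since $h_j$ is nondecreasing, clients to the left of $b_j$ weakly prefer $j$ to $j+1$, and clients to its right weakly prefer $j+1$ to $j$. Chaining these comparisons shows that the assignment is a client equilibrium.

Consider two client equilibria with total travel distances $R,\tilde R$ and loads $\ell_j,\tilde\ell_j$. Optimality of the clients' choices gives $R+\sum_j w_j\ell_j\le\tilde R+\sum_j w_j\tilde\ell_j$, and the same with the roles exchanged. Adding both yields $\sum_j(w_j-\tilde w_j)(\ell_j-\tilde\ell_j)\le0$, so the loads agree. Continuity holds because the borders are the unique solution, in a compact set, of a system that is continuous in $\s$.
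\end{proof}

\noindent Facilities at the same position have equal loads by \eqref{eq:border}. So the load of a facility is continuous in its position, even when it passes other facilities, and best responses exist. We call facility $j$ \emph{left-ended} if $s_j=b_{j-1}$ and \emph{right-ended} if $s_j=b_j$. No facility is both.

\subsection{The Response to a Move}
We compare two sorted profiles $\s$ and $\tilde\s$. Tildes mark quantities of $\tilde\s$, and $\Delta$ denotes the new value minus the old value at the same rank. Let $\delta_j=F(\tilde b_j)-F(b_j)$, so that $\Delta\ell_j=\delta_j-\delta_{j-1}$. By the mean value theorem we can write
\[
\Delta w_j=a\gamma_j\,\Delta\ell_j,\qquad \tilde h_j(\tilde b_j)-\tilde h_j(b_j)=\rho_j\delta_j,\qquad 0\le\rho_j\le 2/f(\xi_j).
\]
Here $\gamma_j$ is a value of $g'$ between $\ell_j$ and $\tilde\ell_j$, and $\xi_j$ lies between $b_j$ and $\tilde b_j$. We take $\rho_j=0$ if $\delta_j=0$. We call $\rho_j$ the \emph{resistance} of border $j$, and we call it \emph{full} if it equals $2/f(\xi_j)$. Subtracting the two instances of \eqref{eq:border} gives
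\begin{equation}\label{eq:diff}
\Delta w_{j+1}-\Delta w_j=\rho_j\delta_j+\tilde h_j(b_j)-h_j(b_j).
\end{equation}
Define \emph{conductances} by $A_0=B_k=0$ and, for $1\le j<k$,
\begin{equation}\label{eq:AB}
\frac1{A_j}=\frac{\rho_j}a+\frac1{A_{j-1}+1/\gamma_j},\qquad
\frac1{B_j}=\frac{\rho_j}a+\frac1{B_{j+1}+1/\gamma_{j+1}}.
\end{equation}
In the standard market we have $\gamma_j=1$ and $0\le\rho_j\le2$, and hence
\begin{equation}\label{eq:range}
G_j\le A_j\le j,\qquad G_{k-j}\le B_j\le k-j.
\end{equation}
A lower bound is attained exactly if all resistances involved are full, and an upper bound exactly if they are all zero.

\begin{lemma}\label{lem:response}
\leavevmode
\begin{itemize}
\item[(a)] If $\s$ and $\tilde\s$ agree in the first $j$ ranks, then $a\delta_j=(A_{j-1}+1/\gamma_j)\Delta w_j$. For $1\le i\le j$, the numbers $\Delta w_i$ and $\delta_i$ arise from $\Delta w_j$ and $\delta_j$, respectively, by multiplication with factors in $(0,1]$.
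\item[(b)] Suppose that the profiles differ only at rank $r$. Let $u(z)=|z-\tilde s_r|-|z-s_r|$, and put $u_-=u(b_{r-1})$, $u_+=u(b_r)$, $A=A_{r-1}$ and $B=B_r$. Then
\begin{equation}\label{eq:move}
\Delta w_r=-\frac{Au_-+Bu_+}{A+B+1/\gamma_r}.
\end{equation}
Up to a factor in $(0,1]$, the change $\Delta w_j$ equals $\Delta w_r+u_-$ for $j<r$, and $\Delta w_r+u_+$ for $j>r$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $v_i=\Delta w_i$. By \eqref{eq:diff} we have $v_{i+1}=v_i+\rho_i\delta_i$ for $i<j$. Suppose that $a\delta_{i-1}=A_{i-1}v_i$, which is true for $i=1$. Adding $a\Delta\ell_i=v_i/\gamma_i$ gives $a\delta_i=(A_{i-1}+1/\gamma_i)v_i$. For $i<j$ it follows that $v_{i+1}=a\delta_i/A_i$, which continues the induction. It also follows that $v_{i+1}$ is $v_i$ times a factor of at least $1$. So all $\Delta\ell_i$ with $i\le j$ are positive multiples of $v_1$, and the claim on $\delta_i$ follows by summation.

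(b) The same induction runs up to rank $r$ if we put $v_r=\Delta w_r+u_-$. It gives the claim for $j<r$, as well as $a\delta_{r-1}=A(\Delta w_r+u_-)$. The mirror image gives the claim for $j>r$ and $-a\delta_r=B(\Delta w_r+u_+)$. Substituting both into $\Delta w_r/\gamma_r=a\delta_r-a\delta_{r-1}$ yields \eqref{eq:move}.
\end{proof}

\noindent From now on, $A$ and $B$ denote the conductances in part (b) for the move under discussion. The next lemma says that a facility gains by moving toward its interval and, inside the interval, toward the side of larger conductance.

\begin{lemma}\label{lem:small}
Let $s_r>\max\{s_{r-1},b_{r-1}\}$, and let facility $r$ move left by a sufficiently small $\varepsilon>0$.
\begin{itemize}
\item[(a)] If $s_r>b_r$, then it gains.
\item[(b)] If $s_r\le b_r$, then it gains if and only if $A>B$.
\item[(c)] If every facility lies in its own interval, then $\rho_j=0$ for each right-ended facility $j\ne r$ with $j<k$, and all other resistances are full.
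\end{itemize}
\end{lemma}

\begin{proof}
We have $u_-=-\varepsilon$. In (a) we have $u_+=-\varepsilon$, and in (b) we have $u_+=\varepsilon$. Both claims follow from \eqref{eq:move} and $A+B>0$.

In (c), equation \eqref{eq:move} gives $|\Delta w_r|<\varepsilon$. By Lemma~\ref{lem:response}(b), all facilities to the left of $r$ lose load and all facilities to its right gain load. So all inner borders move strictly left. If $j\ne r$ is right-ended, then border $j$ moves in a region where $\tilde h_j$ is constant. If $j$ is not right-ended, then by continuity both $b_j$ and $\tilde b_j$ lie in $[\tilde s_j,\tilde s_{j+1}]$, so the resistance is full.

It remains to treat a right-ended $j=r<k$. Here \eqref{eq:diff} gives $\rho_r\delta_r=\Delta w_{r+1}-\Delta w_r-\varepsilon>-2\varepsilon$. If we had $\tilde b_r\le\tilde s_r$, the left-hand side would equal $-2\varepsilon$. So both borders lie in $[\tilde s_r,\tilde s_{r+1}]$, and the resistance is full.
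\end{proof}

\noindent We obtain the following necessary conditions. For the standard market, the statements on intervals and on the two outer facilities were shown by \citet{peters}.

\begin{lemma}\label{lem:inside}
If a facility plays a best response, then it lies in its own interval, however we rank the facilities at its position. In an SPE, facility $1$ is right-ended and facility $k$ is left-ended. Moreover, every facility of an SPE that is not left-ended has $A\le B$ for a small move to the left, with resistances as in Lemma~\ref{lem:small}(c).
\end{lemma}

\begin{proof}
Let $p,\dots,q$ be the ranks at the best response $y$. The facility may take any of these ranks. Lemma~\ref{lem:small}(a) gives $y\le b_p$, and its mirror image gives $y\ge b_{q-1}$. This proves the first claim. In an SPE, a facility $r$ that is not left-ended thus has $s_{r-1}\le b_{r-1}<s_r\le b_r$, so parts (b) and (c) of Lemma~\ref{lem:small} apply. For $r=k$ we would have $A>0=B$. Hence facility $k$ is left-ended, and facility $1$ is right-ended by symmetry.
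\end{proof}

\subsection{Funnels}
We now describe the candidate placement of \citet{peters} in a form that makes sense in every market.

\begin{definition}
For $k=2m$, a sorted profile is a \emph{funnel} if facilities $1,\dots,m$ are right-ended and facilities $m+1,\dots,k$ are left-ended. Its \emph{center} is $c=s_m=s_{m+1}$.
\end{definition}

\noindent In a funnel, \eqref{eq:border} is equivalent to
\begin{equation}\label{eq:funnel}
w_j=w_m+|s_j-c|\qquad(1\le j\le k),
\end{equation}
and the client at $z$ pays $w_m+|z-c|$. See Figure~\ref{fig:funnel}.

\begin{figure}[t]
\centering
\begin{tikzpicture}
\draw[thick] (0,0)--(10,0);
\draw[thick] (0,2)--(5,0.7)--(10,2);
\foreach \x/\y in {0/2,1.72/1.553,3.39/1.119,5/0.7,6.61/1.119,8.28/1.553,10/2}
  \draw[dotted] (\x,0)--(\x,\y);
\foreach \x in {1.72,3.39,6.61,8.28} \fill (\x,0) circle (2.2pt);
\fill (5,0.08) circle (2.2pt);
\fill (5,-0.08) circle (2.2pt);
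\node[below] at (1.72,-0.1)  {$s_1$};
\node[below] at (3.39,-0.1) {$s_2$};
\node[below] at (5,-0.1) {$s_3=s_4$};
\node[below] at (6.61,-0.1) {$s_5$};
\node[below] at (8.28,-0.1) {$s_6$};
\foreach \x in {0.86,2.55,4.2} \draw[->] (\x-0.4,0.3)--(\x+0.4,0.3);
\foreach \x in {5.8,7.45,9.14} \draw[->] (\x+0.4,0.3)--(\x-0.4,0.3);
\end{tikzpicture}
\caption{A funnel with six facilities. Dotted lines mark the borders, arrows show the direction in which the clients travel, and the upper curve shows their cost.}
\label{fig:funnel}
\end{figure}

\begin{definition}
A \emph{jump} in a funnel is a move of a facility $i\le m$ to a point $y$ such that, for some $r<i$, we have $s_{r-1}<y<s_r$ and $y=\tilde b_r$. Mirror images of such moves are also called jumps.
\end{definition}

\noindent In a jump, a facility moves outward past at least one competitor and ends up at the inner end of its new interval. We show that no other deviation matters, provided that the side with more facilities always has the larger conductance.

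\begin{lemma}\label{lem:jumps}
Let $k=2m$. Suppose that in every application of Lemma~\ref{lem:response}(b),
\begin{equation}\label{eq:star}
A<B\ \text{ if } r\le m,\qquad A>B\ \text{ if } r>m.
\end{equation}
Then every SPE is a funnel, and a funnel without a profitable jump is an SPE.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:inside} and its mirror image. For the second claim, consider a move of a facility $i\le m$ to $y$. The case $i>m$ is symmetric.

\emph{Case 1: $y<s_i$.} If some such move is profitable, choose the best $y\in[0,s_i]$. Then $y<s_i$, and the ranks $p,\dots,q$ at $y$ are at most $i$. Lemma~\ref{lem:small}(a) gives $y\le\tilde b_p$. If $y<\tilde b_q$, then a small move to the right is profitable by \eqref{eq:star} and the mirror image of Lemma~\ref{lem:small}. Hence $\tilde b_q\le y\le\tilde b_p$. So the mover is alone at $y$ with some rank $r\le i$, and $y=\tilde b_r$. If $r<i$, the move is a jump. If $r=i$, then Lemma~\ref{lem:response}(b) applies to the whole move, with $u_+=s_i-y\ge|u_-|$. Since $A<B$, the mover loses. Both alternatives contradict profitability.

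\emph{Case 2: $s_i\le y\le c$.} Suppose that the mover gains. Then every client $z$ would pay more than
\[
|z-y|+w_i\ \ge\ |z-y|+|y-c|+w_m\ \ge\ |z-c|+w_m
\]
at the mover, which is more than her old cost. Some other facility loses load. Let $J$ be the set of facilities whose waiting cost falls the most. Every former client of $J$ now strictly prefers her old facility to all facilities outside $J$. So the total load of $J$ does not fall, a contradiction.

\emph{Case 3: $y>c$.} We first note that if a facility moves right by $\varepsilon$ without changing its rank $r$, then waiting costs to its right rise by at most $\varepsilon$. Indeed, we have $u_+\le u_-$ and $u_+\le\varepsilon$, so \eqref{eq:move} gives
\[
\Delta w_r+u_+=\frac{u_+/\gamma_r+A(u_+-u_-)}{A+B+1/\gamma_r}\le\varepsilon .
\]
Now let facility $m+1$ move to $y$ instead of facility $i$. By the mirror image of Case~1, the waiting cost at $y$ is then at most $w_m$. Next, move the facility at $s_i$ to $c$ in steps that preserve the order, exchanging ranks whenever it meets another facility. The waiting cost at $y$ becomes at most $w_m+c-s_i=w_i$. The resulting positions are exactly those after the move of $i$ to $y$, so this move is not profitable.
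\end{proof}

\section{Equilibria in the Standard Market}
Throughout this section, $f\equiv1$ and $w_j=a\ell_j$. Equation \eqref{eq:funnel} now says that $\ell_m=\ell_{m+1}$ and that the loads grow by the factor $1+1/a$ with each step away from the center. So for $k=2m$ there is exactly one funnel, namely
\begin{equation}\label{eq:explicit}
s_j=1-s_{k+1-j}=\frac{1-t^j}{2(1-t^m)}\quad(1\le j\le m),\qquad t=\frac a{a+1}.
\end{equation}

\begin{theorem}\label{thm:main}
The standard market with $k\ge2$ facilities has an SPE if and only if $k=2m$ is even and \eqref{eq:T} holds. In this case \eqref{eq:explicit} is the only SPE. Condition \eqref{eq:T} is equivalent to $a\ge a_k$, where $a_2=0$ and $a_k=k^3/12+O(k^2)$.
\end{theorem}

\noindent For example, $a_4=4+2\sqrt5\approx8.47$, $a_6\approx29.9$ and $a_8\approx67.8$.

In the proof we use the numbers $\psi_0,\dots,\psi_k$ defined by
\begin{equation}\label{eq:psi}
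\psi_k=0,\qquad\psi_{k-1}=1,\qquad a(\psi_{j-1}-2\psi_j+\psi_{j+1})=2\psi_j\quad(1\le j<k).
\end{equation}
This sequence is nonnegative, strictly decreasing and convex. Dividing \eqref{eq:psi} by $a\psi_j$ shows that the ratios $\psi_j/(\psi_{j-1}-\psi_j)$ obey recursion \eqref{eq:G} as $j$ decreases from $k$. They therefore equal $G_{k-j}$, and
\begin{equation}\label{eq:psiG}
\frac{\psi_j}{\psi_j-\psi_{j+1}}=1+G_{k-j-1}\qquad(j<k).
\end{equation}

\subsection{Necessary Conditions}
Small moves already rule out odd $k$ and all profiles except the funnel.

\begin{lemma}\label{lem:parity}
If $\s$ is an SPE, then $k=2m$ is even, $\s$ is the funnel, and $G_m\ge m-1$.
\end{lemma}

\begin{proof}
Let $r$ be the largest rank of a facility that is not left-ended. By Lemma~\ref{lem:inside}, we have $1\le r<k$, and $A\le B$ holds for a small move of $r$ to the left. No facility after $r$ is right-ended, so $\rho_r,\dots,\rho_{k-1}$ are full and $B=G_{k-r}$.

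If $r\ge2$, then $\rho_1=0$, because facility $1$ is right-ended. Hence $G_{r-1}<A\le G_{k-r}$, which gives $r-1<k-r$ and thus $r\le k/2$. The last inequality also holds if $r=1$.

So all facilities $j>k/2$ are left-ended. By symmetry, all facilities $j<k/2+1$ are right-ended. For odd $k$ the middle facility would be both. Therefore $k=2m$, the profile is the funnel, and $r=m$. Now $\rho_1=\dots=\rho_{m-1}=0$, so $m-1=A\le B=G_m$.
\end{proof}

\noindent This local condition is not sufficient. The true threshold is set by a central facility that jumps over its outer neighbor.

\begin{lemma}\label{lem:necessary}
If the funnel is an SPE, then \eqref{eq:T} holds.
\end{lemma}

\begin{proof}
For $m=1$ the condition is trivial, so let $m\ge2$. Write $G=G_m$ and $\ell=\ell_m$, and note that $s_{m-1}=\frac12-\ell$ and $\ell_{m-1}=\ell+\ell/a$. By Lemma~\ref{lem:parity}, $a>2G\ge2(m-1)$. Define
\[
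\theta=\frac{a-m+2}{a+1},\qquad d=\frac\ell a\cdot\frac{2G+1}{G+m-1+\theta},\qquad e=\frac\ell a-\theta d,\qquad D=G\Bigl(\frac{2\ell}a-d\Bigr).
\]
Then $\frac12<\theta<1$ and $0<ad<2\ell$. Consequently $d$, $D$ and $a(1-\theta)d$ all lie in $(0,\ell)$.

Let facility $m$ move to $y=s_{m-1}-a(1-\theta)d$, where it has rank $m-1$. We claim that the new client equilibrium is as follows. Each of the old facilities $1,\dots,m-1$ loses load $d$, the mover has load $\ell+e$, and $\tilde b_j=b_j-D\psi_j/\psi_m$ for $j\ge m$. These loads are positive, and they sum to $1$ because $(m-1)d-e=D$. By Lemma~\ref{lem:borders} it suffices to verify \eqref{eq:border}.

\emph{Borders $j<m$.} The right border of the mover is $s_{m-1}-(m-2+\theta)d=y$, and the earlier borders move left. Hence $\tilde b_j\le\tilde s_j$ for $j<m$. So \eqref{eq:border} requires that $\tilde w_j+\tilde s_j$ be the same for all ranks $j\le m$. It equals $a\ell+\frac12-ad$, both for the mover and for the others.

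\emph{Border $m$.} We have $\tilde h_m(\frac12-D)=\ell-2D$ and $\tilde w_m=a\ell+\ell-ad$. By \eqref{eq:psiG} and \eqref{eq:G},
\[
\tilde w_{m+1}=a\ell+\frac{aD}{1+G_{m-1}}=a\ell+\frac{aD}G-2D=a\ell+2\ell-ad-2D,
\]
as required.

\emph{Borders $j>m$.} Each such border starts at $s_{j+1}$ and moves left by less than $\ell\le s_{j+1}-s_j$. So $h_j$ has slope $2$ along the way, and \eqref{eq:border} is preserved by \eqref{eq:psi}.

This proves the claim. The gain of the mover is
\[
e=\frac\ell a\cdot\frac{m-1-(2\theta-1)G}{G+m-1+\theta},\qquad\text{where }\ 2\theta-1=\frac{a-2m+3}{a+1}.
\]
Thus $e\le0$ is exactly \eqref{eq:T}.
\end{proof}

\subsection{Existence of Subgame Perfect Equilibria}
We show that \eqref{eq:T} excludes every other deviation as well. For a profitable jump, we bound the shift of the mover's right border from above using the facilities on its left, and from below using those on its right. The two bounds turn out to be incompatible.

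\begin{lemma}\label{lem:sufficient}
If \eqref{eq:T} holds, then the funnel is an SPE.
\end{lemma}

\begin{proof}
Condition \eqref{eq:T} implies $a>2m-3$ and $G_m>m-1$. For $r\le m$, inequality \eqref{eq:range} now gives $A\le m-1<G_m\le B$. Together with the mirror image, this is \eqref{eq:star}. By Lemma~\ref{lem:jumps} and symmetry, it suffices to exclude a profitable jump of a facility $i\le m$ to a point $y$ with rank $r<i$.

Suppose that there is one. Put
\[
D_j=b_j-\tilde b_j,\qquad X=s_i-s_r=\ell_{r+1}+\dots+\ell_i .
\]
Then $D_r=s_r-y>0$. Since the mover gains, \eqref{eq:funnel} gives $\Delta w_r>w_i-w_r=-X$.

\emph{The left side.} We claim that
\begin{equation}\label{eq:left}
(a-r+1)D_r<rX .
\end{equation}
Note that $aD_{r-1}=aD_r+\Delta w_r$. If $D_{r-1}\le0$, then $aD_r<X$, and \eqref{eq:left} follows. Otherwise $r\ge2$ and $\tilde b_{r-1}<s_{r-1}$, so \eqref{eq:border} gives $\Delta w_{r-1}=\Delta w_r-D_r$. By Lemma~\ref{lem:response}(a) and \eqref{eq:range},
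\[
0<aD_r+\Delta w_r=(1+A_{r-2})(D_r-\Delta w_r)\le(r-1)(D_r-\Delta w_r).
\]
Hence $(a-r+1)D_r\le-r\Delta w_r<rX$.

\emph{The right side.} The new positions are $\tilde s_j=b_{j-1}$ for $r<j\le i$, and $\tilde s_j=s_j$ for $j>i$. For $r<j<k$, equation \eqref{eq:diff} therefore reads
\[
a(2D_j-D_{j-1}-D_{j+1})+\rho_jD_j=P_j,\qquad
P_j=\begin{cases}\ell_j+\ell_{j+1}&\text{if } j<i,\\ \ell_i&\text{if } j=i,\\ 0&\text{if } j>i.\end{cases}
\]
We have $D_r>0$ and $D_k=0$. If the minimum of $D_r,\dots,D_k$ were negative, the left-hand side would be negative at the first index attaining it. So all these numbers are nonnegative, and
\[
a(2D_j-D_{j-1}-D_{j+1})+2D_j\ge P_j .
\]
Rescale $\psi$ so that $\psi_r-\psi_{r+1}=1$. By \eqref{eq:psiG}, $\psi_r$ then equals $\Gamma:=1+G_{k-r-1}$. Multiply the last inequality by $\psi_j$ and sum over $r<j<k$. By \eqref{eq:psi}, the left-hand side telescopes to $a(\psi_rD_{r+1}-\psi_{r+1}D_r)=aD_r-\Gamma\Delta w_{r+1}$. We obtain
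\[
aD_r-\Gamma\Delta w_{r+1}\ \ge\ \sum_{j=r+1}^i\ell_j(\psi_{j-1}+\psi_j)-\Gamma\ell_{r+1}.
\]
At border $r$, equation \eqref{eq:border} gives $\Delta w_{r+1}=\Delta w_r+\ell_{r+1}-D_r>\ell_{r+1}-X-D_r$. By convexity, $\psi_j\ge\Gamma-(j-r)$ for $j\ge r$. Inserting both yields
\begin{equation}\label{eq:right}
(a+\Gamma)D_r>\sum_{j=r+1}^i\ell_j\bigl(\Gamma-(2(j-r)-1)\bigr)\ \ge\ X\bigl(\Gamma-(i-r)\bigr)\ \ge\ X(\Gamma-m+r).
\end{equation}
The middle step is Chebyshev's sum inequality: the loads $\ell_j$ decrease in this range, while the numbers $2(j-r)-1$ increase and have mean $i-r$.

\emph{Combining both sides.} Since $a-r+1>0$, inequalities \eqref{eq:left} and \eqref{eq:right} give $r(a+\Gamma)>(a-r+1)(\Gamma-m+r)$, that is,
\begin{equation}\label{eq:contra}
\Gamma(a-2r+1)<ma-(m-r)(r-1).
\end{equation}
On the other hand, \eqref{eq:T} can be written as $(1+G_m)(a-2m+3)\ge ma-m+2$. For $r=m-1$ we have $\Gamma=1+G_m$, and this is the negation of \eqref{eq:contra}. For $r\le m-2$ we have $\Gamma\ge1+G_m>m$, so
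\[
\Gamma(a-2r+1)\ge(1+G_m)(a-2m+3)+2m>ma,
\]
which also contradicts \eqref{eq:contra}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:parity}, \ref{lem:necessary} and~\ref{lem:sufficient} give the characterization. For $m=1$, condition \eqref{eq:T} always holds. For $m\ge2$, it says that $a>2m-3$ and
\[
m-G_m+\frac{2(m-1)^2}{a-2m+3}\le1 .
\]
On this range the left-hand side decreases strictly from $\infty$ to $0$. So there is a threshold $a_k$, at which equality holds.

By \eqref{eq:G} we have $1+G_{j-1}-G_j=\frac2aG_j(1+G_{j-1})$, so $j-G_j$ increases with $j$. At $a=a_k$ this gives $j-1<G_j\le j$ for all $j\le m$. Summing the identity yields
\[
a_k(m-G_m)=2\sum_{j=1}^mG_j(1+G_{j-1})=\tfrac23m^3+O(m^2).
\]
As $m-G_m<1$, we get $a_k=\Omega(m^3)$, and hence $m-G_m=1-O(1/m)$. Therefore $a_k=\frac23m^3+O(m^2)=k^3/12+O(k^2)$.
\end{proof}

\subsection{Approximate Equilibria}
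We now give one family of placements that is almost stable for all parameters. Like the equilibria of \citet{eaton}, it has a pair of facilities near each end of the line. The spacing of the remaining facilities depends on $a$.

Let $k\ge4$ and
\[
\lambda=\frac{2a+2}{2a+1}\in(1,2),\qquad\text{so that}\quad a\lambda+\frac\lambda2=a+1 .
\]
We stretch the line to length $4+(k-4)\lambda$ and keep the density $1$. This multiplies all distances and loads by the same factor, so it does not change the game. Cut the line into intervals of lengths $1,1,\lambda,\dots,\lambda,1,1$. Place facilities $1$ and $2$ at $b_1$, and facilities $k-1$ and $k$ at $b_{k-1}$. Place each other facility, which we call a \emph{single}, at the midpoint of its interval. At each of $b_2,\dots,b_{k-2}$, both adjacent facilities cost $a+1$. So these intervals form the client equilibrium.

\begin{theorem}\label{thm:approx}
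For all $k\ge4$ and all $a>0$, this profile is a $\frac{17}{16}$-SPE of the standard market.
\end{theorem}

\begin{proof}
Suppose that facility $i$ has a best response $y$ with load $\ell_i+e$, where $e>0$. Since $\ell_i\ge1$, it suffices to show $e\le\frac1{16}$. By symmetry we may assume $y>s_i$. Paired facilities are interchangeable, so we may also assume $i\notin\{1,k-1\}$. Rank the mover last among the facilities at $y$, and let $r\ge i$ be its rank. Then $r\ne k-1$. By Lemma~\ref{lem:inside}, the mover lies in its new interval.

We refer to the facilities on the left of the mover by their old indices $j\le r$, $j\ne i$. Let $d_j$ be the change in the load of $j$, and let $\sigma_j$ be the sum of these changes up to and including $j$. Let $C_j$ be the new cost of the client at the new right border of $j$. We say that $j$ is \emph{displaced} if this border lies to the left of $s_j$. For the left neighbor of the mover, we write $\sigma$ and $C$ for $\sigma_j$ and $C_j$. Thus $\delta:=\tilde b_r-b_r=\sigma+e$. We use two facts.
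\begin{itemize}
\item[(F1)] A displaced facility has at least the new load of its new right neighbor.
\item[(F2)] We have $d_j\le\max\{\sigma_j,0\}$.
\end{itemize}
Fact (F1) is immediate from \eqref{eq:border}. Fact (F2) is trivial for $j=1$. Assume it for $j$, and let $j'$ be the next facility on the left of the mover. If $\sigma_j\ge0$, then $d_{j'}\le\sigma_{j'}$. If $\sigma_j<0$, then $d_j\le0$, and the new border between $j$ and $j'$ lies to the left of $b_j$. The client there weakly preferred $j$ to $j'$ before the move and is indifferent after it. So $d_{j'}\le d_j\le0$.

If $r=k$, then $\sigma=-e<0$. The left neighbor of the mover sits at $s_k$ and is displaced, since the mover has load above $1$. By (F1) it gains load, which contradicts (F2). Hence $2\le i\le r\le k-2$.

\emph{The left side.} Let $C^0$ be the old cost at the old left border of the mover. So $C^0=a$ if $i=2$, and $C^0=a+1$ otherwise. We claim that
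\begin{equation}\label{eq:apxleft}
\sigma\ge0\qquad\text{and}\qquad C\le C^0+(a+1)\sigma .
\end{equation}
First let $r=i$. If $\sigma<0$, then $\tilde h_{i-1}(b_{i-1}+\sigma)\le h_{i-1}(b_{i-1})$, and we get $e\le d_{i-1}\le0$. So $\sigma\ge0$ and $C=C^0+ad_{i-1}+\sigma$, and (F2) gives \eqref{eq:apxleft}.

Now let $r>i$. The facilities $j$ with $i<j\le r$ are singles. With $\mu=\ell_i-\lambda/2>0$, the new right border of such a $j$ is $s_j+\sigma_j-\mu$, so
\[
C_j=a\lambda+ad_j+|\sigma_j-\mu| .
\]
Suppose that $i$ is a single. If $\sigma<0$, then facility $r$ is displaced, and (F1) gives $d_r\ge e$, contrary to (F2). So $\sigma\ge0$ and $C\le a\lambda+a\sigma+\sigma+\mu=C^0+(a+1)\sigma$.

Suppose instead that $i=2$, so that $a\lambda=a+\mu$. Call a facility \emph{good} if it is not displaced or has new load above $1$. We show by induction that every good $j\in\{1,3,\dots,r\}$ satisfies $C_j\le a+(a+1)\sigma_j$. If facility $1$ is good, then $\sigma_1\ge0$ and equality holds. If $j\ge3$ is not displaced, then $\sigma_j\ge\mu$ and $C_j=a+ad_j+\sigma_j$, so (F2) gives the bound. If $j\ge3$ is displaced and has load above $1$, then its left neighbor $j^-$ is good by (F1). Moreover,
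\[
C_j<C_{j^-}-1,\qquad \sigma_j>\sigma_{j^-}+1-\lambda=\sigma_{j^-}-\frac1{2a+1},
\]
so the bound passes from $j^-$ to $j$. Facility $r$ is good by (F1), which gives the second part of \eqref{eq:apxleft}. The first part follows because $C\ge a(1+e)>a$.

\emph{The right side.} We now know that $\delta>0$. Put $N=1+B_{r+1}$. By the mirror image of Lemma~\ref{lem:response}(a), we have $\Delta\ell_{r+1}=-\delta/N$. Moreover, all later facilities lose load, and all later inner borders move right by a positive amount of at most $\delta$.

We claim that $\tilde b_r\le s_{r+1}$. Otherwise \eqref{eq:border} gives $\tilde\ell_{r+1}\ge\ell_i+e>1$. Then facility $r+1$ must be a single, and $\tilde b_{r+1}>s_{r+1}+1$. The point $s_{r+1}+1$ lies in $[b_{r+1},s_{r+2}]$, so $h_{r+1}(\tilde b_{r+1})-h_{r+1}(b_{r+1})\ge2-\lambda$. Since $\Delta w_{r+2}<0$, we get $\tilde\ell_{r+1}<\lambda-(2-\lambda)/a=2a/(2a+1)<1$, a contradiction.

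The new cost at the right border of the mover is therefore
\begin{equation}\label{eq:apxright}
a+1-(1+a/N)\,\delta .
\end{equation}
If $r<k-2$, the claim gives $\delta\le\lambda/2$, so the resistances $\rho_{r+1},\dots,\rho_{k-2}$ are full. In all cases $\rho_{k-1}=0$. By \eqref{eq:AB}, $N$ arises from the value $2$ by repeatedly applying the increasing map $x\mapsto1+ax/(a+2x)$. Hence $N\le2$ if $a\le4$. If $a>4$, then $N\le1+a/4$, because $2\le 1+a/4\le a/2$ and the map sends $a/2$ to $1+a/4$.

\emph{Combining both sides.} The waiting cost of the mover is at least $a(1+e)$ and at most \eqref{eq:apxright}. So
\[
ae+(1+a/N)\,\delta\le1 .
\]
Both before and after the move, the costs at the two borders of the mover add up to $2a+1$ times its load. With \eqref{eq:apxleft} and \eqref{eq:apxright} this gives $(2a+1)e\le(a+1)(\delta-e)-(1+a/N)\delta$, that is,
\[
(3a+2)\,e\le a(1-1/N)\,\delta .
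\]
Eliminating $\delta$, we obtain
\[
e\le\frac{a(N-1)}{(a+1)\bigl((a+2)N+2a\bigr)} .
\]
This bound increases with $N$. For $a\le4$ it is at most $\frac a{4(a+1)^2}\le\frac1{16}$. For $a>4$ it is at most $\frac{a^2}{(a+1)(a^2+14a+8)}<\frac1{a+15}<\frac1{16}$.
\end{proof}

\section{Arbitrary Markets}
We return to arbitrary $f$ and $g$. First we show that strong congestion always stabilizes an even number of facilities.

\begin{theorem}\label{thm:strong}
Fix $f$, $g$ and $k\ge2$, and let $a$ be sufficiently large. If $k$ is even, then there is exactly one SPE, and it is a funnel. If $k$ is odd and $g(\ell)=\ell$, then there is no SPE.
\end{theorem}

\begin{proof}
All limits are taken for $a\to\infty$ and are uniform over profiles. By \eqref{eq:border}, any two waiting costs differ by at most $1$. So $\ell_j=1/k+O(1/a)$, and $b_j$ tends to $z_j=F^{-1}(j/k)$. Let $\gamma=g'(1/k)$. Then $w_j=ag(1/k)+a\gamma(\ell_j-1/k)+o(1)$, and hence
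\begin{equation}\label{eq:sum}
\sum_jw_j=k\,a\,g(1/k)+o(1).
\end{equation}
Moreover, $\gamma_j\to\gamma$ and $\rho_j/a\to0$. For a move at rank $r$, recursion \eqref{eq:AB} thus gives $\gamma A\to r-1$ and $\gamma B\to k-r$.

\emph{Odd $k=2m+1$ with $g(\ell)=\ell$.} By Lemma~\ref{lem:inside} and its mirror image, the first $m$ facilities of an SPE are right-ended and the last $m$ are left-ended. After reflecting if necessary, the middle facility is not left-ended. For its move to the left, $\rho_1=\dots=\rho_m=0$ and $\rho_{m+1}>0$. So $A=m>B$, which contradicts Lemma~\ref{lem:inside}.

\emph{Even $k=2m$.} Condition \eqref{eq:star} holds for large $a$. By Lemma~\ref{lem:jumps}, it remains to show that there is exactly one funnel and that it has no profitable jump.

Given a vector $\ell$ in the unit simplex, cut the line into intervals with these masses and place the facilities as in a funnel. Let $x_j=|s_j-s_m|$. Extend $g$ affinely to $\mathbb R$ with positive slopes, and let $\ell^+$ be the unique vector with sum $1$ for which $ag(\ell_j^+)-x_j$ does not depend on $j$. Its entries are $1/k+O(1/a)$, so they are positive. By \eqref{eq:funnel}, the funnels correspond exactly to the fixed points of $\ell\mapsto\ell^+$.

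The numbers $x_j$ are Lipschitz in $\ell$, with a constant independent of $a$. Suppose that each $x_j$ changes by at most $\eta$. Then so does the common value of $ag(\ell^+_j)-x_j$, since otherwise all entries of $\ell^+$ would move in the same direction. So each $\ell_j^+$ changes by $O(\eta/a)$. The map is thus a contraction, and it has exactly one fixed point.

Now consider a jump of a facility $i\le m$ to rank $r<i$, and let $X=z_i-z_r>0$. After the jump, the facility of rank $j$ is at $z_j+o(1)$ for $j\le r$, at $z_{j-1}+o(1)$ for $r<j\le i$, and at its old position for $j>i$. In the limit, the clients in $[z_r,z_i]$ reverse their direction of travel and all others keep theirs. Up to $o(1)$, the change in a client's cost is therefore some number $\tau$ on $[z_i,1]$, has slope $2$ on $[z_r,z_i]$, and equals $\tau-2X$ on $[0,z_r]$.

Each facility is within $o(1)$ of its interval, so its waiting cost equals the client cost at its position up to $o(1)$. Up to such errors, the waiting cost changes by $\tau$ for the facilities $j>i$, by at least $\tau-2X$ for the facilities $j<i$, and by $\tau-X$ for the mover. By \eqref{eq:sum}, these changes sum to $o(1)$. Hence $k\tau\le(2i-1)X+o(1)\le(k-1)X+o(1)$, and the change for the mover is at most $-X/k+o(1)$. There are only finitely many pairs $(i,r)$, and mirrored jumps are treated in the same way. So no jump is profitable for large $a$.
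\end{proof}

\noindent If we instead fix the market and add facilities, then equilibria eventually disappear.

\begin{theorem}\label{thm:many}
Every market $(f,g,a)$ has an SPE for only finitely many $k$.
\end{theorem}

\begin{proof}
We first observe that adding a facility increases no other load. Otherwise, let $J$ be the set of old facilities whose waiting cost rises the most. Every client who now visits $J$ strictly preferred $J$ to all other old facilities before. So the total load of $J$ has not risen, a contradiction.

Next, all loads in an SPE are at most $2/k$. Indeed, let $L$ be the largest load, and let another facility with load at most $1/k$ move to the position of a facility $j$ with load $L$. Removing the mover does not lower the load of $j$. Reinserting it with load $\eta$ lowers the load of $j$ by at most $\eta$. The two facilities now have equal loads, so $L/2\le\eta\le1/k$.

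Let $r$ be the largest rank of a facility in the SPE that is not left-ended, and let $p=k-r$. By Lemma~\ref{lem:inside}, $1\le p<k$. Apply the mirror image of that lemma to a small move of facility $r+1$ to the right. The resistance $\rho_r$ is full, and all later resistances are zero. Hence
\[
\frac{p-1}{\max g'}\le B\le A\le\frac a{\rho_r}\le\frac{a\max f}2,
\]
so $p$ is bounded independently of $k$.

Suppose that there are SPE for infinitely many $k$, and pass to a subsequence on which $p$ is constant. Consider a move of facility $r$ to the left that is small enough to change each border by at most $1/k$. For the last $2p+2$ facilities, the loads tend to $0$ and the borders tend to $1$. So $\gamma_j\to g'(0)$ and $f(\xi_j)\to f(1)$ for these indices. If all conductances are multiplied by $g'(0)$, then \eqref{eq:AB} with full resistances tends to recursion \eqref{eq:G} with parameter $\hat a=a\,g'(0)f(1)$.

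The resistances $\rho_r,\dots,\rho_{k-1}$ are full, so $g'(0)B\to G_p(\hat a)$. To bound $A=A_{r-1}$ from below, replace $A_{r-p-2}$ by $0$ and the next $p+1$ resistances by full ones. This gives $g'(0)A\ge G_{p+1}(\hat a)-o(1)$. Thus $A>B$ for large $k$, which contradicts Lemma~\ref{lem:inside}.
\end{proof}

\section{Conclusion and Future Work}
We have determined all subgame perfect equilibria of Kohlberg's model with uniform clients and linear waiting costs. A facility profits from moving toward the side whose competitors can give up load more easily, and this pull leaves the funnel as the only candidate. The funnel is stable only if the weight of waiting is at least cubic in the number of facilities. So exact stability, which is guaranteed for the load balancing clients of \citet{krogmann21}, becomes rare once clients also pay for distance. Yet for $k\ge4$ there is always a placement in which no facility can gain more than $6.25\%$.

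Several questions remain. We do not claim that the factor $\frac{17}{16}$ is optimal. Theorem~\ref{thm:strong} leaves open whether nonlinear waiting costs can stabilize an odd number of facilities. Finally, conductances combine naturally at branching points, so our approach may extend to markets on trees. It would be interesting to know what replaces the parity condition there.

\end{document}
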